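\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Sharp $L^1$ Inequalities for Sup-Convolution\\ by Averaging over Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded measurable function $f$ on a convex body $C\subset\R^k$, let $f^{\ast n}$ be its $n$-fold sup-convolution and $\co(f)$ its least concave majorant. We give a short proof of the sharp inequality
$$\int_C (f^{\ast n}-f)\ \ge\ \frac{k+1}{n^{k+1}}\left(1^k+\ldots+(n-1)^k\right)\int_C(\co(f)-f),$$
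which van Hintum, Spink, and Tiba proved for $k\le 3$ and conjectured for all $k$. The proof is the same in every dimension, so it also settles their conjecture. Its main step is that a pointwise inequality between functions on a simplex and on a hypersimplex survives averaging over parallel chords, by Archimedes' theorem on the sphere.
\end{abstract}

\section{Introduction}

Throughout, $k,n\ge1$ and $C\subset\R^k$ is compact and convex with nonempty interior. We write $\co(f)$ for the least concave majorant of a bounded function $f:C\to\R$. The \emph{sup-convolution} of bounded functions $f_1,\ldots,f_n:C\to\R$ is
$$(f_1\ast\ldots\ast f_n)(z)=\sup\left\{\frac1n\sum_{r=1}^n f_r(x_r)\ :\ x_1,\ldots,x_n\in C,\ \frac1n\sum_{r=1}^n x_r=z\right\},$$
abbreviated to $f^{\ast n}$ when every $f_r$ equals $f$. It need not be measurable, so as in \cite{vHST23} its integral means the upper integral.

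We always have $f\le f^{\ast n}\le\co(f)$, and one can ask how much of the gap between $f$ and $\co(f)$ is filled by $f^{\ast n}$. On passing to hypographs, this becomes a question about how quickly Minkowski averages of a set fill its convex hull, a subject which goes back to Shapley, Folkman, and Starr \cite{Sta69} and is surveyed in \cite{FMMZ18}. Van Hintum, Spink, and Tiba \cite{vHST23} observed that a definite proportion of the gap is filled when $n\ge2$, as a consequence of their stability theorem for the Brunn--Minkowski inequality \cite{vHST22}. They then determined the best proportion for $k\le3$. We give a simpler proof of their result, which needs no restriction on $k$.

\begin{thm}\label{main}
Every bounded measurable $f:C\to\R$ satisfies
$$\int_C (f^{\ast n}-f)\ge c_{k,n}\int_C(\co(f)-f),\qquad\text{where}\quad c_{k,n}=\frac{k+1}{n^{k+1}}\sum_{j=1}^{n-1}j^k.$$
\end{thm}

For $k=1,2,3$ the constant equals $\frac{n-1}{n}$, $\frac{(2n-1)(n-1)}{2n^2}$, $\frac{(n-1)^2}{n^2}$ respectively, and we recover \cite[Theorem 1.1]{vHST23}. The general statement is \cite[Conjecture 1.2]{vHST23}, which to our knowledge was open. The constant cannot be improved (Remark \ref{sharp}).

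At no extra cost, one of the $n$ functions may differ from the others.

\begin{thm}\label{two}
Let $f,g:C\to\R$ be bounded and measurable. Then, with $n-1$ copies of $f$ in the sup-convolution,
$$\int_C\left(g\ast f\ast\ldots\ast f-\frac{g+(n-1)f}{n}\right)\ge c_{k,n}\int_C(\co(f)-f).$$
\end{thm}

Theorem \ref{main} is the case $g=f$. The case $n=2$ extends \cite[Theorem 1.5]{vHST23} from $k\le3$ to all $k$.

We keep the outline of \cite{vHST23}, which is to triangulate $C$ and then cut each simplex into hypersimplices, and we simplify each step. A single monotone limit replaces the three-stage reduction to simplices. A single expectation replaces the count involving hypersimplex volumes, Eulerian numbers, and the Worpitzky identity. Finally, one averaging argument for all hypersimplices replaces the volume-preserving maps constructed there case by case.

The inequality we need for hypersimplices, Proposition \ref{hyper}, is close to recent work on sum-free sets. Proving a conjecture of Lepsveridze and Sun \cite{LS23}, Keevash and Lim \cite[Theorem 1.5]{KL26} showed that the uniform distributions on three slices $\{\sum z_i=\text{const}\}$ of a lattice cube, at suitable levels, can be coupled to have constant sum. Proposition \ref{hyper} can be deduced from their theorem by iterating and taking a limit, so we claim only its proof and its application here. They argue by induction on the dimension using a Markov chain, and their base case rests on the same triangle inequality as our Lemma \ref{chord}. Our proof does not use their theorem, and combines two known devices. The first is the coupling of uniform distributions on intervals whose lengths are the sides of a polygon, which we obtain by projecting the polygon in a random direction; see Wang and Wang \cite{WW16} for such couplings. The second is the least-norm proof of the mean ergodic theorem \cite{AB40}.

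Section \ref{sec:simplex} reduces Theorem \ref{two} to an inequality on a simplex, and Section \ref{sec:hyper} reduces that to an inequality on a hypersimplex. Section \ref{sec:chord} proves the latter.

\section{Reduction to Simplices}\label{sec:simplex}

Fix $f,g$ as in Theorem \ref{two} and any bounded measurable $h\ge g\ast f\ast\ldots\ast f$ on $C$. Set
$$D=h-\frac{g+(n-1)f}{n}.$$
Taking $x_1=\ldots=x_n$ in the sup-convolution shows that $D\ge0$. By the definition of the upper integral, our task is to prove $\int_C D\ge c_{k,n}\int_C(\co(f)-f)$. The local version is as follows. It does not assume $f\le\ell$, which is what keeps the reduction short.

\begin{prop}\label{simplex}
Let $T\subset C$ be a $k$-dimensional simplex, and let $\ell$ be the affine function equal to $f$ at the vertices of $T$. Then $\int_T D\ge c_{k,n}\int_T(\ell-f)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{two} from Proposition \ref{simplex}]
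Choose $p_1,p_2,\ldots\in C$ so that the points $(p_j,f(p_j))$ are dense in the graph of $f$. Let $Q_N\subset\R^{k+1}$ be the convex hull of the first $N$ of these points, and $C_N$ its projection to $\R^k$. Let $\phi_N(x)=\max\{t:(x,t)\in Q_N\}$ for $x\in C_N$. As the $p_j$ are dense in $C$, the $C_N$ increase to a convex set containing the interior of $C$. On this set the $\phi_N$ increase to a bounded concave function $\phi$ with $\phi(p_j)\ge f(p_j)$ for all $j$.

For large $N$, the graph of $\phi_N$ is a union of $k$-dimensional faces of $Q_N$. Triangulate each of them using its own vertices, and project. This tiles $C_N$ by simplices, on each of which $\phi_N$ is affine and equal to $f$ at the vertices. Summing Proposition \ref{simplex} over the tiles and using bounded convergence,
$$\int_C D\ge\int_{C_N}D\ge c_{k,n}\int_{C_N}(\phi_N-f)\longrightarrow c_{k,n}\int_C(\phi-f).$$
It remains to check that $\phi(x)\ge\co(f)(x)$ for $x$ in the interior of $C$. By concavity there is an affine $L\ge\phi$ with $L(x)=\phi(x)$. Then $L(p_j)\ge f(p_j)$ for all $j$, so $L\ge f$ on $C$ by density in the graph. Hence $\co(f)(x)\le L(x)=\phi(x)$.
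\end{proof}

\section{Reduction to Hypersimplices}\label{sec:hyper}

After an affine change of coordinates, $T$ is the simplex in $\R^{k+1}$ whose vertices are the standard basis vectors $e_1,\ldots,e_{k+1}$. From now on we restrict $f,g,h,D,\ell$ to $T$. For an integer $1\le m\le k$, consider the hypersimplex
$$P_{k,m}=\Big\{z\in[0,1]^{k+1}:\sum z_i=m\Big\},$$
so that $P_{k,1}=T$. All measures are $k$-dimensional, and $\mean F$ denotes the mean of a function $F$ over its domain.

\begin{defn}
A tuple $(F_1,\ldots,F_m,H)$ of bounded measurable functions $F_r:T\to\R$ and $H:P_{k,m}\to\R$ is \emph{admissible} if
$$H(x_1+\ldots+x_m)\ge F_1(x_1)+\ldots+F_m(x_m)$$
for all $x_1,\ldots,x_m\in T$ whose sum lies in $P_{k,m}$.
\end{defn}

\begin{prop}\label{hyper}
Every admissible tuple satisfies $\mean H\ge\mean{F_1}+\ldots+\mean{F_m}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{simplex} from Proposition \ref{hyper}]
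Let $Y$ be a uniformly random point of $nT$, and let $V=\lfloor Y\rfloor$, taken coordinatewise. Fix a value $v$ which $V$ takes with positive probability, and put $m=n-\sum v_i$. This is the sum of the fractional parts of $Y$, so $1\le m\le k$. Since $v+P_{k,m}\subset nT$, conditionally on $V=v$ the point $Y-v$ is uniform on $P_{k,m}$.

If $w=x_1+\ldots+x_m$ with $x_r\in T$, then $v+w$ is a sum of $n$ points of $T$, namely $x_1,\ldots,x_m$ and $v_i$ copies of each $e_i$. Therefore the tuple
$$F_1=g,\qquad F_2=\ldots=F_m=f,\qquad H(w)=n\,h\Big(\frac{v+w}{n}\Big)-\sum_i v_if(e_i)$$
is admissible. As $m-1=n-1-\sum v_i$, Proposition \ref{hyper} gives
\begin{equation}\label{cond}
n\,\E\big[h(Y/n)\mid V=v\big]\ge\mean g+(n-1)\mean f+\sum_i v_i\big(f(e_i)-\mean f\big).
\end{equation}
For $1\le j\le n$, the part of $nT$ where the $i$th coordinate is at least $j$ is a translate of $(n-j)T$. Hence
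\begin{equation}\label{floor}
\E V_i=\sum_{j=1}^n\mathbb{P}(Y_i\ge j)=\sum_{j=1}^n\Big(\frac{n-j}{n}\Big)^k=\frac{n\,c_{k,n}}{k+1}.
\end{equation}
Averaging \eqref{cond} over $v$ and dividing by $n$, we obtain
$$\mean D\ge\frac{c_{k,n}}{k+1}\sum_{i=1}^{k+1}\big(f(e_i)-\mean f\big)=c_{k,n}\big(\mean\ell-\mean f\big).\qedhere$$
\end{proof}

\begin{rmk}\label{sharp}
The example from \cite{vHST23} shows that $c_{k,n}$ is optimal. Take $C=T$, and let $f$ be $1$ at the vertices and $0$ elsewhere, so that $\mean f=0$ and $\co(f)=1$. When $Y$ is written as a sum of $n$ points of $T$, at most $V_i$ of them equal $e_i$. Thus $nf^{\ast n}(Y/n)\le\sum V_i$, and \eqref{floor} gives $\mean{f^{\ast n}}\le c_{k,n}$.
\end{rmk}

\section{Proofs of Theorem \ref{main} and Theorem \ref{two}}\label{sec:chord}

Only Proposition \ref{hyper} remains. Let $K$ be $T$ or $P_{k,m}$, and for $1\le i\le k$ put $d_i=e_i-e_{k+1}$. For a bounded Borel function $F$ on $K$, let $A_iF(z)$ be the mean of $F$ on the chord of $K$ through $z$ parallel to $d_i$ (or $F(z)$, if the chord is a point). By Fubini's theorem, $A_iF$ is bounded and Borel, $\mean{A_iF}=\mean F$, and $A_i$ extends to the orthogonal projection of $L^2(K)$ onto the functions which are constant on these chords. We apply $A_i$ to tuples componentwise.

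\begin{lem}\label{chord}
Each $A_i$ takes admissible tuples of Borel functions to admissible tuples.
\end{lem}

\begin{proof}
Write $s(z)=z_i+z_{k+1}$, and let $z^\circ$ be obtained from $z$ by replacing both $z_i$ and $z_{k+1}$ by $s(z)/2$. Both $s(z)$ and $z^\circ$ are linear in $z$. For either choice of $K$, the chord through $z$ is
$$\big\{z^\circ+\tfrac t2 d_i:|t|\le\rho(z)\big\},\qquad\text{where}\quad\rho(z)=\min\big(s(z),2-s(z)\big).$$
Let $x_1,\ldots,x_m\in T$ have sum $y\in P_{k,m}$, and note that $\rho(x_r)=s(x_r)\le1$. We claim that there are vectors $u_1,\ldots,u_m\in\R^3$ with
$$|u_r|=\rho(x_r)\quad\text{for all }r,\qquad |u_1+\ldots+u_m|=\rho(y).$$
If $s(y)\le1$, then $\rho(y)=\sum\rho(x_r)$, and we let all the $u_r$ point the same way. If $s(y)>1$, then $\rho(x_1),\ldots,\rho(x_m),\rho(y)$ lie in $[0,1]$ and add up to $2$. None of them exceeds the sum of the others, so they are the side lengths of a closed, possibly degenerate, polygon. This proves the claim.

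Let $\theta$ be uniform on the unit sphere of $\R^3$. By Archimedes' theorem, $u\cdot\theta$ is uniform on $[-|u|,|u|]$ for every $u\in\R^3$. Thus $X_r=x_r^\circ+\frac12(u_r\cdot\theta)d_i$ is uniform on the chord of $T$ through $x_r$, and
$$X_1+\ldots+X_m=y^\circ+\tfrac12\big((u_1+\ldots+u_m)\cdot\theta\big)d_i$$
is uniform on the chord of $P_{k,m}$ through $y$. Taking expectations in $H(\sum X_r)\ge\sum F_r(X_r)$ gives $A_iH(y)\ge\sum A_iF_r(x_r)$.
\end{proof}

Averaging in all $k$ directions now lets us replace each function by its mean.

\begin{proof}[Proof of Proposition \ref{hyper}]
By decreasing the $F_r$ and increasing $H$ on null sets, we may assume that they are Borel. Let $\mathcal A$ be the set of admissible tuples of Borel functions whose means are $\mean{F_1},\ldots,\mean{F_m},\mean H$. It is a nonempty convex subset of the Hilbert space $L^2(T)^m\oplus L^2(P_{k,m})$, so its closure has a unique element $\Phi$ of least norm.

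Each $A_i$ preserves $\mathcal A$ by Lemma \ref{chord}, and does not increase norms. So it preserves the closure, and $A_i\Phi=\Phi$ by uniqueness. Each component of $\Phi$ therefore has zero distributional derivative in the $k$ independent directions $d_1,\ldots,d_k$ inside its convex $k$-dimensional domain, and so is constant almost everywhere. Means are preserved by $L^2$ limits, so $\Phi=(\mean{F_1},\ldots,\mean{F_m},\mean H)$.

Take a sequence in $\mathcal A$ converging to $\Phi$ almost everywhere, and choose $x_1,\ldots,x_m\in T$ independently and uniformly. Their sum has a density. It lies in $P_{k,m}$ with positive probability, since this happens whenever all the $x_r$ are near the centre of $T$, as $\frac m{k+1}<1$. Hence for some choice of the $x_r$, the sum lies in $P_{k,m}$ and each of $x_1,\ldots,x_m,\sum x_r$ is a point of convergence for the corresponding component. Passing to the limit in the admissibility inequality at these points gives $\mean H\ge\sum\mean{F_r}$.
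\end{proof}

By Sections \ref{sec:simplex} and \ref{sec:hyper}, this proves Theorem \ref{two}, and with it Theorem \ref{main}.

\begin{thebibliography}{FMMZ18}

\bibitem[AB40]{AB40}
L.~Alaoglu and G.~Birkhoff.
\newblock General ergodic theorems.
\newblock {\em Ann. of Math.}, 41:293--309, 1940.

\bibitem[FMMZ18]{FMMZ18}
M.~Fradelizi, M.~Madiman, A.~Marsiglietti, and A.~Zvavitch.
\newblock The convexification effect of Minkowski summation.
\newblock {\em EMS Surv. Math. Sci.}, 5(1):1--64, 2018.

\bibitem[KL26]{KL26}
P.~Keevash and J.~Lim.
\newblock On the largest sum-free subset of the lattice cube.
\newblock arXiv:2605.00816, 2026.

\bibitem[LS23]{LS23}
S.~Lepsveridze and Y.~Sun.
\newblock Size of the largest sum-free subset of $[n]^3$ and $[n]^4$.
\newblock arXiv:2311.18289, 2023.

\bibitem[Sta69]{Sta69}
R.~M. Starr.
\newblock Quasi-equilibria in markets with non-convex preferences.
\newblock {\em Econometrica}, 37:25--38, 1969.

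\bibitem[vHST22]{vHST22}
P.~van Hintum, H.~Spink, and M.~Tiba.
\newblock Sharp stability of Brunn--Minkowski for homothetic regions.
\newblock {\em J. Eur. Math. Soc.}, 24:4207--4223, 2022.

\bibitem[vHST23]{vHST23}
P.~van Hintum, H.~Spink, and M.~Tiba.
\newblock Sharp $L^1$ inequalities for sup-convolution.
\newblock {\em Discrete Analysis}, 2023:7, 16 pp. arXiv:2008.04606.

\bibitem[WW16]{WW16}
B.~Wang and R.~Wang.
\newblock Joint mixability.
\newblock {\em Math. Oper. Res.}, 41:808--826, 2016.

\end{thebibliography}

\end{document}
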